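\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SF}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sing}{Sing}
\numberwithin{equation}{section}

\begin{document}

\title[Discriminant loci of generic surfaces]{Twistor Discriminant Loci of Generic Surfaces in $\mathbb{CP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the twistor discriminant locus in $\SF^4$ of a surface of arbitrary degree $d$ in $\CP^3$. For every reduced surface we determine this locus, together with its embedding, for an open set of projective positions: it consists of the branch curve of a linear projection glued to the mirror image of the dual of a plane section. For a general surface in such a position it has genus $d^2(d-2)+1$, and the fundamental group of its complement is an explicit quotient of the braid group. The group of any generic discriminant locus surjects onto this one. We prove Pl\"ucker formulas for generic loci, show that several topological types occur in each degree $d\geq 3$, and compute the average Euler characteristic. Finally, we prove that an irreducible surface of degree $d\ge3$ without cuspidal edges is determined by its discriminant locus, up to the real structure of $\CP^3$.
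\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and motivation}

Through the twistor fibration, an algebraic surface in $\CP^3$ can be seen as a multivalued orthogonal complex structure (OCS) on the $4$-sphere. The set along which it branches, called the discriminant locus, is its basic conformal invariant. This set has been described for quadrics, for cones and for a few special cubics and quartics. Here we study it for generic surfaces of every degree, and we show that it determines the surface. We first recall the setting and the earlier results.

\subsection{Orthogonal complex structures and discriminant loci}
Let $\pi:\CP^3\to\SF^4$ be the twistor fibration and let $j$ be its real structure. The fibre $L_q=\pi^{-1}(q)$ is a projective line, called a \emph{twistor line}, which parameterises the positive orthogonal complex structures on $T_q\SF^4$. The OCS's on an open set are the sections of $\pi$ whose image is a complex surface \cite{AHS,SV}. For a reduced surface $\cS\subset\CP^3$ of degree $d$, put
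\[
\Disc(\cS)=\{q\in\SF^4 \,|\, \#(L_q\cap\cS)\neq d\}.
\]
Away from this set $\cS$ defines $d$ local OCS's, which are permuted by analytic continuation.

Salamon and Viaclovsky \cite{SV} classified smooth quadrics up to conformal transformations and proved that the generic discriminant locus is an unknotted torus. In higher degree, Armstrong and Salamon \cite{ArSa} and Armstrong \cite{Arm} computed the locus for two positions of the Fermat cubic. By means of slice regular functions, Gentili, Salamon and Stoppato \cite{GSS} treated a quartic scroll, and Altavilla and Sarfatti \cite{AlSa} a cubic scroll. These four surfaces are very symmetric and contain twistor lines. General facts on dimension and orientability are proved in \cite[Section 4]{Arm}. Altavilla and Ballico \cite{AB} refined them, listed the ways in which a twistor line can meet a general surface, and described the locus of a cone in terms of its dual curve.

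The description of $\Disc(\cS)$ for generic quartics, and even for generic cubics, is stated as an open problem in \cite[Section 7]{GSS}. Bounds on the number of triple points are asked for in \cite[Section 4]{Arm}.

\subsection{Relation between the twistor projection and linear projections}
We call $\cS$ \emph{twistor-generic} if it satisfies a transversality condition (Definition \ref{defgen}), which holds on an open set of full measure. In this case the points where $\cS$ is tangent to a twistor line form a closed orientable real surface $R$, and $\pi:R\to\Disc(\cS)$ is an embedding except for finitely many cusps and nodes. Each of these has a sign. We denote their numbers by $\kappa_\pm$ and $\nu_\pm$ respectively, and we put $\kappa=\kappa_++\kappa_-$.

Let now $\cS$ be any reduced surface, $\Pi$ a general plane and $P$ a general point of $\Pi$. The lines through $P$ form a projective plane $A_+$ and the lines in $\Pi$ form a projective plane $A_-$. These two planes meet along a pencil $A_0$. Let $B_\pm\subset A_\pm$ be the curve of lines which do not meet $\cS$ in $d$ distinct points. For smooth $\cS$, the curve $B_+$ is the branch curve of the projection from $P$, and $B_-$ is the dual of the plane curve $\cS\cap\Pi$.

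Compactify each affine plane $A_\pm\setminus A_0\simeq\C^2$ to a closed $4$-ball. The two curves end on the same link of Hopf circles. Gluing the balls along their boundaries, we get a $4$-sphere containing a real surface, which we denote by $B_+\natural B_-$ (see Section \ref{secstandard} for coordinates). The sphere is oriented by $A_+$, so that $A_-$ appears with the orientation opposite to the complex one.

\begin{theorem}\label{thmA}
For every reduced surface $\cS$ of degree $d\geq2$ there is a non-empty open set of $g\in PGL(4,\C)$ for which there is an orientation preserving homeomorphism
\[
(\SF^4,\Disc(g\cS))\simeq(\SF^4,B_+\natural B_-).
\]
If $\cS$ is general, this set can be chosen so that $g\cS$ is twistor-generic, $R$ is connected of genus $d^2(d-2)+1$, and
\begin{align*}
\kappa_+&=d(d-1)(d-2), & \nu_+&=\tfrac12 d(d-1)(d-2)(d-3),\\
\kappa_-&=3d(d-2), & \nu_-&=\tfrac12 d(d-2)(d-3)(d+3).
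\end{align*}
\end{theorem}
\noindent Throughout, \emph{general} means outside a proper complex algebraic subset. The surfaces $g\cS$ constructed in the proof are said to be in \emph{standard position}. Singular surfaces, such as scrolls, are allowed in the first assertion.

The next result describes how the locus is knotted. Let $\Br_d$ be the braid group, with Artin generators $\sigma_1,\dots,\sigma_{d-1}$, and set
\[
\omega=\sigma_1\cdots\sigma_{d-2}\,\sigma_{d-1}^2\,\sigma_{d-2}\cdots\sigma_1,\qquad G_d=\Br_d/[\omega,\Br_d].
\]
Thus $G_d$ is a central extension of the braid group of the $2$-sphere. The motion of the $d$ local OCS's along a loop defines a homomorphism
\[
\mu:\pi_1(\SF^4\setminus\Disc(\cS))\to G_d .
\]

\begin{theorem}\label{thmB}
The homomorphism $\mu$ is surjective for every twistor-generic surface. It is an isomorphism for a general surface in standard position.
\end{theorem}
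\noindent The group $G_2=\Z$ is that of the unknotted torus. For $d\ge 3$ the group $G_d$ is not abelian, and for instance $G_3=\Z_3\rtimes\Z$. The proof of the second assertion uses Moishezon's theorem \cite{Mo} on complements of branch curves.

In contrast with quadrics, the generic topological type is not unique in any degree $d\geq3$.

\begin{theorem}\label{thmC}
Let $d\geq3$.
\begin{enumerate}[(i)]
\item Every twistor-generic surface of degree $d$ satisfies
\begin{gather*}
\chi(R)=-d(d-2)^2-\kappa,\\
\kappa_+-\kappa_-=d(d-2)(d-4),\qquad \nu_+-\nu_-=-2d(d-2)(d-3),\\
d(d-2)|d-4|\ \leq\ \kappa\ \leq\ d^2(d-2)^2\big((d-1)^2+9\big).
\end{gather*}
\item There are twistor-generic surfaces of degree $d$ for which $R$ has more than $\lfloor d/2\rfloor$ components.
\item If $d=3$ or $d$ is even, the lower bound for $\kappa$ is attained, and so is every integer of the same parity between it and $d(d-2)(d+2)$.
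\item For the $U(4)$-invariant Gaussian measure on forms of degree $d$,
\[
\mathbb E\,\kappa_+=\frac{(d-2)(d-1)^4}{d^2},\qquad
\mathbb E\,\kappa_-=\frac{(d-2)(6d^2-4d+1)}{d^2}.
\]
\end{enumerate}
\end{theorem}
\noindent For $d=3$ the formula for $\chi(R)$ is due to Armstrong \cite{Arm}, who also gives the bound $27000$ for the number of triple points; for generic cubics (i) gives $117$. By (iv), in every degree the average of $\kappa$ exceeds the lower bound by less than $12d$.

Lastly, one can recover the surface from its locus. Since $\Disc(j\cS)=\Disc(\cS)$, this is possible only up to $j$. We say that $\cS$ has \emph{no cuspidal edges} if its normalisation is immersed in $\CP^3$ outside a finite set. This holds for smooth surfaces, for surfaces with isolated or ordinary singularities, and for the cubic scroll of \cite{AlSa}.

\begin{theorem}\label{thmD}
Let $\cS$ be an irreducible surface of degree $d\geq3$ with no cuspidal edges, and let $\cS'$ be any irreducible surface. If $\Disc(\cS)=\Disc(\cS')$, then $\cS'=\cS$ or $\cS'=j\cS$.
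\end{theorem}
\noindent Up to $j$, the conformal classification of these surfaces is therefore the same as the M\"obius classification of their discriminant loci. The precedent for this statement is the fact that a real quadric is determined by its circle \cite{SV}.

Section \ref{secgen} introduces twistor-generic surfaces. In Section \ref{secstandard} we degenerate the sphere of twistor lines to $A_+\cup A_-$ and prove Theorem \ref{thmA}. Sections \ref{secgroup} and \ref{seccusps} contain the proofs of Theorems \ref{thmB} and \ref{thmC}. Section \ref{sectorelli}, which is independent of Sections \ref{secstandard}--\ref{seccusps}, is devoted to Theorem \ref{thmD}.

\section{Twistor-generic surfaces}\label{secgen}

We follow the conventions of \cite{GSS,AlSa}, so that $\pi[X]=[X_0+X_1j,X_2+X_3j]$ and $jX=(-\bar X_1,\bar X_0,-\bar X_3,\bar X_2)$. The twistor line over $q=q_1+q_2j\in\HH$ is
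\begin{equation}\label{fibre}
L_q=\{[s,\,u,\,sq_1-u\bar q_2,\,sq_2+u\bar q_1]\ |\ [s,u]\in\CP^1\}.
\end{equation}
We orient $\SF^4$ by the complex coordinates $(q_1,q_2)$. The map $q\mapsto L_q$ identifies $\SF^4$ with the fixed locus of $j$ in the Grassmannian $\Gr$ of lines in $\CP^3$.

Fix $d\geq2$. Let $W_d$ be the space of forms of degree $d$ on $\C^4$ and let $V_d$ be the space of binary forms of degree $d$. Denote by $\Delta\subset V_d$ the discriminant hypersurface. We stratify $V_d$ according to the multiplicities of the roots, with $\{0\}$ as a separate stratum. A stratum of forms with $k$ distinct roots has complex codimension $d-k$. The stratification is $GL(2,\C)$-invariant, so it is defined on the vector bundle over $\Gr$ whose fibre at $L$ consists of the forms of degree $d$ on $L$. Each $F\in W_d$ gives a section $L\mapsto F|_L$ of this bundle.

\begin{definition}\label{defgen}
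A form $F\in W_d$ is \emph{transverse along} a smooth map $\varphi:M\to\Gr$ if the pull-back of its section is transverse to all strata. We call $F$, and the surface $\cS=\{F=0\}$, \emph{twistor-generic} if $F$ is transverse along $\SF^4\subset\Gr$.
\end{definition}

The restriction $W_d\to V_d$ to any line is onto. By Sard's theorem, almost every $F$ is then transverse along a given $\varphi$. If $\dim_\R M\le4$, a transverse form meets only three strata of $\Delta$: one double root, two double roots, one triple root. Near these strata a binary form is the product of a factor with simple roots and, respectively, of
\begin{equation}\label{models}
\tau^2-a,\qquad (\tau^2-a)(\tau'^{\,2}-b),\qquad \tau^3+a\tau+b .
\end{equation}
Here $\tau,\tau'$ are translates of an affine coordinate on the line, and $a$, respectively $(a,b)$, is a holomorphic submersion on an open subset of $V_d$. Transversality means that it pulls back to a submersion on $M$. Hence transversality is an open condition when $M$ is compact. When $M$ is a smooth subvariety of $\Gr$ it is a Zariski open condition. The twistor-generic forms are an open semialgebraic set of full measure.

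Let $\cS$ be twistor-generic. The models \eqref{models} show that $\cS$ is smooth and contains no twistor line, and that $R$ is a closed smooth surface. In the last two cases $(a,b)$ is a smooth chart of $\SF^4$, in which $\Disc(\cS)$ is the \emph{node} $ab=0$ or the \emph{cusp} $4a^3+27b^2=0$. The \emph{sign} of such a point is the orientation sign of this chart. Elsewhere $\pi|_R$ is an embedding, and the co-orientation of $\Delta$ orients $R$. Compare \cite[Section 4]{Arm} and \cite[Section 3]{AB}.

\begin{prop}\label{euler}
For a twistor-generic surface, $\chi(R)=-d(d-2)^2-\kappa$. The integers $\kappa_+-\kappa_-$ and $\nu_+-\nu_-$ depend only on $d$.
\end{prop}
\begin{proof}
For the first assertion we argue as Armstrong does for cubics. The number $d-\#(L_q\cap\cS)$ equals $\#(L_q\cap R)$, except at a cusp, where it is larger by one. By additivity of the Euler characteristic,
\[
d^3-4d^2+6d=\chi(\cS)=2d-\chi(R)-\kappa .
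\]

Two twistor-generic forms can be joined by a path for which the resulting section over $\SF^4\times[0,1]$ is transverse to all strata. This section misses the strata of complex codimension at least $3$. The pre-images of the two strata of codimension $2$ are therefore compact oriented $1$-manifolds, and the second assertion follows.
\end{proof}

\section{Surfaces in standard position}\label{secstandard}

We use Thom's first isotopy lemma \cite[Part I, Section 1.5]{GM} in the following form. Consider a smooth family of maps from a compact manifold with boundary to a Whitney stratified manifold. If all the maps and their boundary restrictions are transverse to the strata, then the pre-images of the strata move by an ambient topological isotopy.

Let $\cS$ be a reduced surface of degree $d\ge2$. Let $T\subset\Gr$ be the hypersurface of lines which do not meet $\cS$ in $d$ distinct points, so that
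\[
\Disc(g^{-1}\cS)=\{q\in\SF^4\,|\,gL_q\in T\}.
\]
Fix an algebraic Whitney stratification of the pair $(\Gr,T)$. By Kleiman's theorem \cite{Kl}, for a general flag $P\in\Pi$ the varieties $A_+$, $A_-$ and $A_0$ are transverse to it. In particular the curves $B_\pm=T\cap A_\pm$ meet $A_0$ transversally, at the same points.

After a projective transformation we may assume that $P=[0,1,0,0]$ and $\Pi=\{X_0=0\}$. For $q,w\in\C^2$ and $t\geq0$ consider the lines
\begin{align*}
\varphi^+_t(q)&=\big\langle(1,0,q_1,q_2),\ (0,1,-t\bar q_2,t\bar q_1)\big\rangle,\\
\varphi^-_t(w)&=\{X_0=t(\bar w_1X_2+\bar w_2X_3),\ \ X_1=w_1X_3-w_2X_2\}.
\end{align*}
The maps $\varphi_0^\pm:\C^2\to A_\pm\setminus A_0$ are holomorphic affine charts. We compactify each copy of $\C^2$ by adding the sphere $\SF^3$ of rays, and we glue the two spheres by the identity. By definition, $B_+\natural B_-$ is the closure of the union of the two affine curves in the resulting $4$-sphere.

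\begin{prop}\label{degeneration}
Let $g_t=\mathrm{diag}(1,t^{-1},1,1)$. For small $t>0$ the sphere $g_t\SF^4\subset\Gr$ is transverse to the stratification, and there is an orientation preserving homeomorphism
$(\SF^4,\Disc(g_t^{-1}\cS))\simeq(\SF^4,B_+\natural B_-)$.
\end{prop}
\begin{proof}
For $\theta\in\SF^3\subset\C^2$ and $x,y\geq0$ put
\[
\Lambda(\theta,x,y)=\big\langle(x,0,\theta_1,\theta_2),\ (0,1,-y\bar\theta_2,y\bar\theta_1)\big\rangle .
\]
Direct substitution gives
\begin{equation}\label{charts}
\Lambda(\theta,x,y)=\varphi^+_{xy}(\theta/x)\ \text{ if }x>0,\qquad
\Lambda(\theta,x,y)=\varphi^-_{xy}(\theta/y)\ \text{ if }y>0 .
\end{equation}
For $t>0$, Formula \eqref{fibre} gives $g_tL_q=\varphi^+_t(q)=\varphi^-_t(w)$, where $w=q/(t|q|^2)$. Notice that $w$ is an orientation reversing chart of $\SF^4$ centred at $\infty$.

The map $\Lambda(\cdot,0,0)$ is the Hopf fibration $\SF^3\to A_0$. It meets $T$ only along strata of codimension one, transversally, and the pre-image of $T$ is a link $K$ of Hopf circles. Choose $\varepsilon>0$ so that this transversality holds for all $\Lambda(\cdot,x,y)$ with $x,y\le\varepsilon$. By Ehresmann's theorem we can fix a trivialisation over the square,
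\begin{equation}\label{neck}
\big(\SF^3\times[0,\varepsilon]^2,\Lambda^{-1}(T)\big)\simeq(\SF^3,K)\times[0,\varepsilon]^2 .
\end{equation}

For $0\leq t<\varepsilon^2$ the set $I_t=\{(x,y)\in[0,\varepsilon]^2\,|\,xy=t\}$ is an arc. Let $M_t$ be obtained by attaching the balls $\{|q|\leq1/\varepsilon\}$ and $\{|w|\le1/\varepsilon\}$ to the ends $x=\varepsilon$ and $y=\varepsilon$ of the neck $\SF^3\times I_t$. By \eqref{charts}, the maps $\varphi_t^+$, $\Lambda$ and $\varphi_t^-$ fit together to a map $M_t\to\Gr$. Let $D_t\subset M_t$ be the pre-image of $T$. For $t>0$ the pair $(M_t,D_t)$ is $(\SF^4,\Disc(g_t^{-1}\cS))$. For $t=0$ it is $(\SF^4,B_+\natural B_-)$, the common sphere at infinity lying over the corner of $I_0$.

On each ball, $\varphi_0^\pm$ and its boundary restriction are transverse to the strata. The same is then true of $\varphi_t^\pm$ for small $t$. Together with the choice of $\varepsilon$, this proves the first assertion. The isotopy lemma gives homeomorphisms $h_t^\pm$ of the two balls, continuous in $t$ and with $h_0^\pm=\mathrm{id}$, which carry the pieces of $D_0$ to those of $D_t$. Read in the trivialisation \eqref{neck}, their boundary values are homeomorphisms of $(\SF^3,K)$ which are isotopic to the identity through homeomorphisms of this pair. Both necks are products of $(\SF^3,K)$ with an interval, so $h_t^+$ and $h_t^-$ extend over the neck to the required homeomorphism.
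\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Transversality to a Whitney stratification is an open condition. By the isotopy lemma, Proposition \ref{degeneration} therefore holds for all $g$ close to $g_t$. This proves the first assertion.

If $F$ and the flag are general, then $F$ is transverse along $A_+$, $A_-$ and $A_0$ in the sense of Definition \ref{defgen}. For small $\varepsilon$ and $t$ it remains transverse on the two balls and on the neck, so $g_t^{-1}\cS$ is twistor-generic, as are the surfaces close to it. The neck contains neither cusps nor nodes. Those in the two balls are deformations of the cusps and nodes of $B_+$ and $B_-$. At $t=0$ the charts $(a,b)$ of \eqref{models} are holomorphic in $q$ and in $w$ respectively. Hence the singular points of $B_+$ give the positive ones, and those of $B_-$ give the negative ones.

The four numbers in the statement are now the classical numbers of cusps and nodes of the branch curve of a general projection, and of flexes and bitangents of a general plane curve; see e.g.\ \cite{De}.

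The curve $B_-$ is irreducible, being dual to a smooth curve. So is $B_+$, which is the image of the smooth complete intersection $\{F=\partial F/\partial X_1=0\}$. Their smooth parts are joined through the neck, so $R$ is connected. Since $\kappa=d(d-2)(d+2)$, Proposition \ref{euler} gives $\chi(R)=-2d^2(d-2)$.
\end{proof}

\begin{example}
In the lowest degrees, a general surface in standard position has the following invariants.
\[
\begin{array}{c|c|c|c}
d&\text{genus of }R&(\kappa_+,\kappa_-)&(\nu_+,\nu_-)\\ \hline
2&1&(0,0)&(0,0)\\
3&10&(6,9)&(0,0)\\
4&33&(24,24)&(12,28)
\end{array}
\]
For $d=2$, two affine conics are glued along a Hopf link, and we recover the torus of \cite{SV}. For $d=3$, Zariski's sextic with six cusps on a conic is glued to the mirror image of a sextic with nine cusps.
\end{example}

\section{The group of the discriminant locus}\label{secgroup}

We begin by recalling two facts about braids.

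\begin{lemma}\label{Gd}
The inclusion of the forms with a fixed non-zero coefficient of $u^d$ induces an isomorphism $G_d\simeq\pi_1(V_d\setminus\Delta)$.
\end{lemma}
\begin{proof}
Let $c$ be the coefficient of $u^d$. The part of $V_d\setminus\Delta$ where $c\neq0$ is the product of $\C^*$ with the space of configurations of $d$ points in $\C$. Its group is $\langle z\rangle\times\Br_d$. Adding the connected smooth divisor $c=0$ kills a meridian. Along a meridian $c$ turns once around $0$, while one root turns clockwise around all the others. The new relation is therefore $z=\omega$.
\end{proof}

\begin{lemma}\label{discs}
Let $\psi:\Omega\to D$ be an orientation preserving branched covering of degree $m$ between closed discs, unbranched on the boundary, whose fibres have at least $m-1$ points. Then the loops in $D$ which avoid the branch values realise all of $\Br_m$ as motions of the fibre.
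\end{lemma}
\begin{proof}
Join a regular value to the branch values by simple paths which are otherwise disjoint. Over each path lies an arc joining two points of the regular fibre, and the loop around the path produces the half twist along this arc. These arcs have disjoint interiors, and their union is a connected graph containing the whole fibre, because $\Omega$ is connected. The half twists along the edges of a connected planar graph generate the braid group \cite{Se}.
\end{proof}

Let $\mathcal V\to\SF^4$ be the bundle of forms with $d$ distinct roots on the twistor lines. Since $\SF^4$ is $2$-connected, Lemma \ref{Gd} gives $\pi_1(\mathcal V)=G_d$. Write $f_F(q)=F|_{L_q}$ and $D_F=\Disc(\{F=0\})$. We define $\mu$ to be the homomorphism induced by $f_F:\SF^4\setminus D_F\to\mathcal V$. Recall from \cite[Proposition 4.2]{Arm} that $\dim D_F\le2$ when $F$ is square-free.

\subsection{Surjectivity}
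Let $N_F\subset \SF^4$ be the set where $f_F$ has at most $d-2$ distinct roots. Consider the following conditions on $F$: the surface $\{F=0\}$ is smooth, it contains no twistor line, and $\dim N_F\leq1$.

Each of them fails on a semialgebraic subset of real codimension at least $2$ in $W_d$. For the second, the codimension is at least $2(d+1)-4$. For the third, the pairs $(F,q)$ with $q\in N_F$ form a set of dimension at most $\dim_\R W_d$, so fibres of dimension $\ge 2$ occur only in codimension $\geq2$. Let $\mathcal U\subset W_d$ be the complement of the closures of these three subsets. It contains the open set of twistor-generic forms.

Let $F\in\mathcal U$ and $q_0\in\SF^4$. Choose a trivialisation near $q_0$ in which the roots $z_1,\dots,z_k$ of $f_F(q_0)$ are finite, and let $m_i$ be their multiplicities. Let $O\subset V_d$ consist of the forms with $m_i$ roots in a small disc around each $z_i$, and with leading coefficient in a small disc around that of $f_F(q_0)$. Then $\pi_1(O\setminus\Delta)=\prod_i\Br_{m_i}$.

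\begin{lemma}\label{local}
If $U$ is a ball around $q_0$ with $f_F(U)\subset O$, then $\pi_1(U\setminus D_F)\to\pi_1(O\setminus\Delta)$ is surjective.
\end{lemma}
\begin{proof}
Let $H$ be the image, and fix $i$ with $m=m_i\geq2$. The surface is tangent to $L_{q_0}$ at the point corresponding to $z_i$. After a conformal transformation, $q_0=0$, this point is $[1,0,0,0]$ and the tangent plane is $X_3=0$. In the chart $X_0=1$ the surface is locally a graph $X_3=\phi(X_1,X_2)$, with $d\phi(0)=0$ and $\phi(u,0)=cu^m+\cdots$, $c\neq0$. The roots close to $z_i$ are the small solutions $u$ of
\[
q_2+u\bar q_1=\phi(u,q_1-u\bar q_2).
\]
By the implicit function theorem this is equivalent to $q_2=\psi(u,q_1)$, with $\psi$ real analytic. From the equation we get
\[
\psi(u,0)=cu^m+O(|u|^{m+1}),\qquad
\psi_{\bar u}=-u\,\frac{\partial\phi}{\partial X_2}\,\overline{\psi_u}.
\]
By the first formula, for small $\delta$ the map $\psi(\cdot,0)$ is transverse to the circle $|q_2|=\delta$, whose pre-image is a single closed curve covering it $m$ times. This persists for small $q_1$. By the second formula, $|\psi_{\bar u}|\leq\frac12|\psi_u|$ near $0$. The Sto\"ilow factorisation \cite[Section 5.5]{AIM} then shows that $\psi(\cdot,q_1)$ is a branched covering of degree $m$ from a disc onto $\{|q_2|\le\delta\}$.

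Since $\dim N_F\le1$, we can choose $q_1$ so that the slice $\{q_1\}\times\{|q_2|\leq\delta\}\subset U$ misses $N_F$. Then Lemma \ref{discs} applies. The loops it provides can be pushed off $D_F$ without changing the braid traced by the roots near $z_i$. Hence $H$ projects onto $\Br_{m_i}$.

At a branch value in the slice exactly two of the $d$ roots coincide. A small loop around it gives an element of $H$ which is a half twist in the $i$-th factor and is trivial in the others. Its conjugates under $H$ generate the $i$-th factor.
\end{proof}

\begin{prop}\label{onto}
If $F$ is twistor-generic, then $\mu$ is surjective.
\end{prop}
\begin{proof}
For $F\in\mathcal U$ and $q\notin D_F$, let $H(F,q)\subset\pi_1(\mathcal V,f_F(q))$ be the image of $\mu$. We claim that this subgroup is locally constant in $(F,q)$.

Fix $F_0\in\mathcal U$. The group $\pi_1(\SF^4\setminus D_{F_0})$ is finitely generated, so $H(F_0,q)\subset H(F,q)$ for $F$ near $F_0$. For the other inclusion, let $\widetilde{\mathcal V}\to\mathcal V$ be the covering associated with $H(F_0,q)$, and let $\tilde f$ be the lift of $f_{F_0}$. Cover $\SF^4$ by finitely many small convex balls $U_a$ as in Lemma \ref{local}, each relatively compact in a ball $U'_a$ with $f_{F_0}(U'_a)\subset O_a$. By the lemma, the covering has a section $s_a$ over $U_a'\times(O_a\setminus\Delta)$ such that $s_a\circ f_{F_0}=\tilde f$ on $U_a\setminus D_{F_0}$.

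In each non-empty $U_a\cap U_b$ fix a point outside $D_{F_0}$. For $F$ near $F_0$, the lifts $s_a\circ f_F$ and $s_b\circ f_F$ are defined and agree at this point. They then agree on the connected set $(U_a\cap U_b)\setminus D_F$. Thus $f_F$ lifts to $\widetilde{\mathcal V}$, and the claim follows.

The set of all pairs $(F,q)$ with $f_F(q)\in\mathcal V$ is an affine bundle over $\mathcal V$, and the pairs with $F\notin\mathcal U$ have codimension at least $2$ in it. So every element of $\pi_1(\mathcal V)$ is represented by a loop of pairs with $F\in\mathcal U$. Following the subgroups $H(F,q)$ along such loops, we see that they are normal.

If $F$ is twistor-generic, then $D_F\ne\emptyset$, because $\SF^4$ has no connected covering of degree $d$. A meridian of $D_F$ is sent to a conjugate of $\sigma_1^{\pm1}$, and this element normally generates $G_d$.
\end{proof}

\subsection{The group in standard position}
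We return to the notation of Section \ref{secstandard}, with $F$ and the flag general. Moishezon \cite{Mo} proved that, for a general projection of a smooth surface of degree $d$ in $\CP^3$, the complement of the branch curve and of a general line has fundamental group isomorphic to $\Br_d$. The next proposition completes the proof of Theorem \ref{thmB}.

\begin{prop}
For a general surface in standard position, $\mu$ is an isomorphism.
\end{prop}
\begin{proof}
By Proposition \ref{degeneration} and van Kampen's theorem, the group of the complement is the pushout $\Gamma$ of
\[
\Gamma_+\longleftarrow\Gamma_0\longrightarrow\Gamma_-,\qquad
\Gamma_0=\pi_1(\SF^3\setminus K),\quad\Gamma_\pm=\pi_1\big(A_\pm\setminus(A_0\cup B_\pm)\big).
\]
Both arrows are onto. Indeed, by Zariski's theorem $\Gamma_\pm$ is generated by loops in a general affine line, and this line can be taken outside any given ball. Hence $\Gamma_0$ and $\Gamma_+$ surject onto $\Gamma$.

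The roots of $F(1,u,q_1,q_2)$ define a homomorphism $\rho:\Gamma_+\to\Br_d$. The isotopy $h_t^+$ shows that $\Gamma_+\to\Gamma\xrightarrow{\mu}G_d$ is $\rho$ followed by the quotient map.

\smallskip\noindent\textbf{First step: $\rho$ is an isomorphism.}
The forms which are transverse along $A_+$ and $A_0$ and do not vanish at $P$ are a Zariski open, hence connected, set. By the isotopy lemma, $\rho$ is onto for all of them if it is onto for one. The polynomial $u^d+u$ has $d-1$ distinct critical values. By Lemma \ref{discs}, $\rho$ is onto for $X_1^d+X_0^{d-1}(X_1-X_2)$, and so for all nearby forms. Therefore $\rho$ is onto. By Moishezon's theorem $\Gamma_+\simeq\Br_d$. This group is finitely generated and residually finite, hence Hopfian, so $\rho$ is injective.

We identify $\Gamma_+$ with $\Br_d$ by means of $\rho$. It remains to show that the image of $\omega$ is central in $\Gamma$. Once this is known, we have a surjection $G_d\to\Gamma$ whose composition with $\mu$ is the identity.

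Let $h\in\Gamma_0$ be the class of a Hopf circle. It is central in $\Gamma_0$, and hence in $\Gamma$. Put $\overline\Gamma=\Gamma/\langle h\rangle$.

\smallskip\noindent\textbf{Second step: $\omega$ is central in $\overline\Gamma$.}
Since $h$ is a meridian of $A_0$ in $A_-$, the surjection $\Gamma_0\to\overline\Gamma$ factors through $\pi_1(A_-\setminus B_-)$. This last group does not involve $P$, so we let $P$ move.

Let $E=\{X_0=0\}\subset\C^4$ and regard $P$ as the vector $(0,1,0,0)$. Choose $Y_0=(0,0,\theta_1,\theta_2)$ with $\theta\in\SF^3\setminus K$ and $F(Y_0)\neq0$, and put $P_z=P+zY_0$. For $z$ outside a finite set $Z\subset\C\setminus\{0\}$ we have $F(P_z)\neq0$, and $d(d-1)$ distinct tangent lines of $\cS\cap\Pi$ pass through $P_z$. The space
\[
\mathcal N=\{(z,Y)\in(\C\setminus Z)\times E\ |\ u\mapsto F(Y+uP_z)\text{ has $d$ distinct roots}\}
\]
is a fibre bundle over $\C\setminus Z$, whose fibre is the complement of $d(d-1)$ distinct planes through a line. It has the section $Y=Y_0$. The fibre over $0$ retracts onto $\SF^3\setminus K$, so the image of $\Gamma_0$ in $\pi_1(\mathcal N)$ is normal.

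There are two natural maps on $\mathcal N$. The first, $r$, takes the configuration of roots. The second is $l(z,Y)=\langle Y,P_z\rangle\in A_-\setminus B_-$. On $\Gamma_0$ they induce the given homomorphisms to $\Br_d$ and to $\pi_1(A_-\setminus B_-)$.

If $u_1,\dots,u_d$ are the roots at $(0,Y_0)$, then the roots at $(z,Y_0)$ are $u_k/(1-zu_k)$. Let $\eta$ be a loop in the section which goes close to $z=1/u_1$, turns once around it and comes back. Near that point the first root describes a large circle around the others, so $\omega'=r_*\eta$ is conjugate to $\omega^{-1}$. On the other hand, $l$ is constant along the section.

Given $\gamma\in\Gamma_0$, choose $\gamma'\in\Gamma_0$ representing $\eta\gamma\eta^{-1}$. Then
\[
l_*\gamma'=l_*\gamma,\qquad r_*\gamma'=\omega'(r_*\gamma)\omega'^{-1}.
\]
By the first equality, $\gamma$ and $\gamma'$ have the same image in $\overline\Gamma$. By the second, this image commutes with $\omega'$. Thus $\omega'$, and hence $\omega$, is central in $\overline\Gamma$.

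\smallskip\noindent\textbf{Third step: $\omega$ is central in $\Gamma$.}
By the second step, each commutator of $\omega$ with an element of $\Gamma$ is a power of $h$. The exponent sum $\Gamma\to G_d\to\Z$ vanishes on commutators. It takes the value $d(d-1)\neq0$ on $h$, because $\rho(h)$ is the full twist. So these commutators are trivial.
\end{proof}

\section{The number of cusps}\label{seccusps}

In this section we prove the four parts of Theorem \ref{thmC}.

\begin{proof}[Proof of (i)]
By Proposition \ref{euler}, it is enough to compute the signed counts in standard position, where Theorem \ref{thmA} gives them. The lower bound for $\kappa$ follows.

For the upper bound we may assume that $F$ is general, since $\kappa$ is locally constant. The lines with contact of order at least $3$ form a complex surface $Y\subset\Gr$, with $Y\cdot A_+=d(d-1)(d-2)$ and $Y\cdot A_-=3d(d-2)$. The involution $j$ preserves each of the two families of planes in $\Gr$, so $jY$ has the same class as $Y$.

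At a cusp, $Y$ is smooth and transverse to $\SF^4$. The intersection of the tangent spaces of $Y$ and $jY$ is $j$-invariant and contains no non-zero vector fixed by $j$, so it is zero. Thus the cusps are transverse points of $Y\cap jY$, and they persist when $jY$ is replaced by a general nearby translate. As $A_\pm^2=1$ and $A_+\cdot A_-=0$, we get
\[
\kappa\leq Y\cdot jY=(Y\cdot A_+)^2+(Y\cdot A_-)^2 .\qedhere
\]
\end{proof}

\subsection{Smoothings of unions of quadrics}
For $\lambda\in\C\setminus\R$ let $Q_\lambda=X_0X_1-\lambda X_2X_3$. The quadric $\{Q_\lambda=0\}$ is tangent at $X$ to the twistor line if and only if
\[
dQ_\lambda(jX)=|X_0|^2-|X_1|^2-\lambda(|X_2|^2-|X_3|^2)=0 .
\]
The tangency locus is therefore the torus
\[
\{[1,\lambda X_2X_3,X_2,X_3]\ |\ |X_2|=|X_3|=|\lambda|^{-1/2}\}.
\]
In particular the quadric contains no twistor line. The torus is disjoint from the plane $X_3=0$ and from every quadric $\{Q_{\lambda'}=0\}$ with $\lambda'\ne\lambda$.

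At a smooth point of any surface where the twistor line has contact of order exactly $2$, the equations $F=\partial_uF=0$ cut out the tangency locus transversally in $\CP^3$. So these tori persist under small perturbations. Put $k=\lfloor d/2\rfloor$. We can then choose quadrics $Q_1,\dots,Q_k$ with normal crossings, such that the tangency locus of each is a torus which misses the other quadrics and the plane $X_3=0$. Let
\[
F_0=Q_1\cdots Q_k\quad(d\text{ even}),\qquad F_0=X_3Q_1\cdots Q_k\quad(d\text{ odd}).
\]

\begin{proof}[Proof of (ii)]
For twistor-generic $F$ close to $F_0$, the $k$ tori persist as components of $R$. Since $\chi(R)<0$, there is at least one more component.
\end{proof}

Call $X\in\CP^3$ a \emph{flex} of a form $F$ if $F|_{L_{\pi(X)}}$ vanishes to order at least $3$ at $X$. The flexes are the zeros of a section of a complex vector bundle of rank $3$ on $\CP^3$. If they are all non-degenerate, their number is the same for all nearby forms. For twistor-generic $F$ their number is $\kappa$.

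\begin{lemma}\label{sharp}
If $d=3$ or $d\ge4$ is even, there are twistor-generic surfaces with $\kappa=d(d-2)|d-4|$.
\end{lemma}
\begin{proof}
It suffices to find a form $F_0+\varepsilon G$ with this number of flexes, all non-degenerate. As $\varepsilon\to0$, its flexes accumulate only at flexes of $F_0$.

\smallskip\noindent\textbf{First case: $d$ even.}
By the choice of the quadrics, the flexes of $F_0$ are the $8\binom k3$ points which lie on three of them. At such a point each of the three is transverse to the twistor line. Choose $G$ non-vanishing at these points.

Near one of them use coordinates $(u,q)$ as in \eqref{fibre}, with $s=1$. Up to non-vanishing factors, the equations of the three quadrics are $y_i=u-r_i(q)$. Since the quadrics cross normally, $y=(y_1,y_2,y_3)$ is a smooth chart of $\CP^3$. Up to a non-vanishing factor holomorphic in $u$, the form $F_0+\varepsilon G$ equals $y_1y_2y_3+\varepsilon g$, where $g$ is holomorphic in $u$ and $g(0)\neq0$.

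Put $\varepsilon=\delta^3$ and $y=\delta\zeta$, and let $e_i$ be the elementary symmetric functions. The equations of a flex become
\[
e_3(\zeta)=-g,\qquad e_2(\zeta)=-\delta g_u,\qquad 2e_1(\zeta)=-\delta^2g_{uu},
\]
where the right hand sides are evaluated at $y=\delta\zeta$. They force $\zeta$ to stay bounded. At $\delta=0$ there are six solutions, the orderings of the cube roots of $-g(0)$, and they are non-degenerate. By the implicit function theorem there are exactly six non-degenerate flexes near the given point for small $\delta>0$. The total is $48\binom k3=d(d-2)(d-4)$.

\smallskip\noindent\textbf{Second case: $d=3$.}
Take $F_0=X_3Q_\lambda$ and $G=X_0^3+X_1^3$. The flexes of $F_0$ are the points of $L_0$, the only twistor line in the plane $X_3=0$. For small $q$ we have
\[
(F_0+\varepsilon G)|_{L_q}=\varepsilon s^3+q_2s^2u+\bar q_1su^2+\varepsilon u^3+O(|q|^3).
\]
In the cube of a linear form, the middle coefficients are at most three times the larger of the outer ones in modulus. Hence $|q|=O(\varepsilon)$ at a flex. Put $q=\varepsilon\zeta$ and divide by $\varepsilon$. In the limit we get $s^3+\zeta_2s^2u+\bar\zeta_1su^2+u^3$. This family meets the cone of cubes transversally at the three forms $(s+\xi u)^3$ with $\xi^3=1$. So there are exactly three flexes, all non-degenerate.
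\end{proof}

\begin{proof}[Proof of (iii)]
The two extreme values are given by Lemma \ref{sharp} and Theorem \ref{thmA}, and the parity of $\kappa$ is fixed by (i). Two twistor-generic forms can be joined by a path which meets the non-generic set transversally, at finitely many generic points of its real hypersurface strata. It is enough to show that $\kappa$ changes by at most $2$ at such a point $F$ of such a stratum $\mathcal H$.

The pairs consisting of a form and one of its flexes are a real analytic vector bundle $\mathcal I$ over $\CP^3$, with $\dim\mathcal I=\dim W_d$. The projection $p:\mathcal I\to W_d$ is proper and semialgebraic. Its image has interior points by Theorem \ref{thmA}, so its critical set has codimension at least one. Hence, for generic $F\in\mathcal H$, the fibre $p^{-1}(F)$ is finite, and each critical point in it lies on a smooth local section of $p$ over $\mathcal H$. At such a point $(F,X)$ the image of $dp$ is therefore the hyperplane $T_F\mathcal H$.

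The image of $dp$ at $(F,X)$ contains all the forms vanishing on $L_{\pi(X)}$. The forms vanishing on one or the other of two skew lines span $W_d$. So all critical points over $F$ lie on a single twistor line. The forms with two flexes on one twistor line have real codimension at least $4$, so there is at most one critical point. The path is transverse to $p$, and its pre-image is a $1$-manifold whose projection to the path has at most one critical point over $F$. The number of pre-images thus changes by at most $2$.
\end{proof}

The nodes are the points where $\Disc(\cS)$ is not a topological manifold, so the homeomorphism type of $\Disc(\cS)$ determines that of $R$. Distinct values of $\kappa$ therefore give non-homeomorphic loci. In particular, generic cubics realise $\kappa=3,5,\dots,15$, and generic quartics realise $\kappa=0,2,\dots,48$.

\subsection{Random surfaces}
We give the coefficients of $F$ independent centred complex Gaussian laws, with the multinomial coefficients as variances. Up to scale, this is the $U(4)$-invariant Gaussian measure.

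\begin{proof}[Proof of (iv)]
Almost surely $F$ is twistor-generic. Put
\[
p(u,q)=F(1,u,q_1-u\bar q_2,q_2+u\bar q_1).
\]
The flexes in this chart are the zeros of $\Phi=(p,p_u,\frac12p_{uu})$. By \eqref{models}, the sign of a cusp is the sign of the real Jacobian of $\Phi$. We apply the Kac--Rice formula \cite[Chapter 6]{AW}.

The group $Sp(2)\subset U(4)$ preserves the fibration and is transitive on $\CP^3$. So the expected density of positive flexes is constant, and we compute it at $(u,q)=0$. The invariant measure which agrees there with Lebesgue measure has total mass $\pi^3/6$.

For $v\in\C^2$ write $F(1,u,v)=\sum_kc_ku^k+n\cdot v+u\,m\cdot v+\cdots$. The variance of $c_k$ is $\binom dk$, that of each entry of $n$ is $d$, and that of each entry of $m$ is $d(d-1)$. We have $\Phi(0)=(c_0,c_1,c_2)$, whose probability density at zero is $\big(\pi^3d\binom d2\big)^{-1}$.

When $\Phi(0)=0$ we have $\Phi_u(0)=(0,0,3c_3)$, and the $q$-derivative of the first two components is
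\[
q\longmapsto\big(n\cdot q,\ \ m\cdot q+n_2\bar q_1-n_1\bar q_2\big).
\]
On the kernel $q=\zeta(n_2,-n_1)/|n|$ of the first component, the second equals $m'\zeta+|n|\bar\zeta$, where $m'=(m_1n_2-m_2n_1)/|n|$. The real Jacobian is therefore
\[
9|c_3|^2\,|n|^2\,\big(|m'|^2-|n|^2\big).
\]
Here $|n|^2=d\,x$ and $|m'|^2=d(d-1)\,y$, where $x$ and $y$ are independent of each other and of the $c_k$, with densities $xe^{-x}$ and $e^{-y}$ on $[0,\infty)$. Hence
\begin{align*}
\mathbb E\,\kappa_+&=\frac{\pi^3}{6}\cdot\frac{9\binom d3\,d^2}{\pi^3d\binom d2}\ \mathbb E\big[x\max\{(d-1)y-x,0\}\big]\\
&=\frac{d(d-2)}2\,(d-1)\int_0^\infty x^2e^{-x-x/(d-1)}\,dx=\frac{(d-2)(d-1)^4}{d^2}.
\end{align*}
Subtracting $d(d-2)(d-4)$ gives $\mathbb E\,\kappa_-$.
\end{proof}

\section{Recovering a surface from its discriminant locus}\label{sectorelli}

For $X\in L_q$, the complex structure of $T_X\CP^3/T_XL_q$ induces a complex structure $J_X$ on $T_q\SF^4$. The map $X\mapsto J_X$ is a bijection from $L_q$ onto the positive orthogonal complex structures, and $J_{jX}=-J_X$. A real $2$-plane in $T_q\SF^4$ is invariant under exactly two of these structures, which are opposite to each other. This is the observation behind the twistor lift of a real surface \cite{ES}. We use it to reconstruct the tangency points from their projection.

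\begin{lemma}\label{lift}
Let $\Sigma\subset\SF^4$ be a real analytic surface, and let $X:\Sigma\to\CP^3$ be a real analytic section of $\pi$ with values in a locally closed complex submanifold $M$. Suppose that either $M$ is a curve, or $M$ is a surface tangent to the twistor lines at all points of $X(\Sigma)$. Then $T_q\Sigma$ is invariant under $J_{X(q)}$. In the second case, no open piece of $X(\Sigma)$ lies in a complex curve.
\end{lemma}
\begin{proof}
In both cases $d\pi(T_{X(q)}M)$ is $J_{X(q)}$-invariant, has real dimension at most $2$ and contains $T_q\Sigma$. This proves the first assertion.

Suppose that, in the second case, a piece of $X(\Sigma)$ lies in a complex curve. A smaller piece is then a smooth complex curve, which we parameterise by a holomorphic map $z\mapsto Y(z)\in\C^4$. The projective tangent plane of $M$ at $Y(z)$ is defined by a non-zero linear form $\xi(z)$, holomorphic in $z$, which vanishes on $Y(z)$ and $Y'(z)$.

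Tangency to the twistor line means that $\xi(z)\cdot jY(z)=0$. The function $\xi(z)\cdot jY(z')$ is holomorphic in $z$, antiholomorphic in $z'$ and zero for $z=z'$. It is therefore identically zero, and $\xi(z)$ vanishes on $jY'(z)$ as well. As the curve is a section of $\pi$, it is not tangent to the fibre, so $Y$ and $Y'$ are independent over $\HH$. Then $Y,jY,Y',jY'$ span $\C^4$ and $\xi=0$, a contradiction.
\end{proof}

\begin{definition}
A \emph{fold} of $\cS$ is a connected semialgebraic real analytic surface $\Sigma\subset\SF^4$ admitting a real analytic section into the smooth locus of $\cS$, along which $\cS$ is tangent to the twistor lines.
\end{definition}

Every fold is contained in $\Disc(\cS)$. We will use the fact that a semialgebraic map has a real analytic section over some open piece of any semialgebraic surface contained in its image.

\begin{prop}\label{germ}
Let $\cS,\cS'$ be irreducible surfaces. If a fold $\Sigma$ of $\cS$ is contained in $\Disc(\cS')$, then $\cS'=\cS$ or $\cS'=j\cS$.
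\end{prop}
\begin{proof}
Let $X$ be the section defining the fold. Over each point of $\Sigma$ there is a point of $\cS'$ which is either singular or a point of tangency. After shrinking $\Sigma$, we find a real analytic section $X'$ of one of two kinds: it takes values in the smooth part of a curve in $\Sing\cS'$, or it makes $\Sigma$ a fold of $\cS'$.

By Lemma \ref{lift}, $T\Sigma$ is invariant under both $J_X$ and $J_{X'}$. So $X'=X$ or $X'=jX$, and $X(\Sigma)$ lies in $\cS\cap\cS'$ or in $\cS\cap j\cS'$. By the same lemma, that intersection is not contained in a curve. The conclusion follows from irreducibility.
\end{proof}

The following argument extends the one used in \cite[Proposition 4.3]{Arm} for smooth surfaces; see also \cite[Section 2]{AB}.

\begin{prop}\label{fold}
An irreducible surface $\cS$ of degree $d\geq3$ with no cuspidal edges has a fold.
\end{prop}
\begin{proof}
Let $\widetilde\cS$ be the normalisation. Let $C\subset\widetilde\cS$ consist of the finitely many points where $\widetilde\cS$ is singular or is not immersed, together with the points where it is tangent to a twistor line. Its image $D\subset\SF^4$ is compact and semialgebraic.

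Suppose that $\dim D\geq2$. Choose a real analytic section over a small surface in $D$, with values in the tangency locus of one smooth local branch of $\cS$. By Lemma \ref{lift} its image is not contained in $\Sing\cS$. After shrinking we obtain a fold.

Suppose now that $\dim D\le1$. Over the simply connected set $\SF^4\setminus D$ the map $\widetilde\cS\to\SF^4$ is a covering of degree $d$, which must be trivial. Hence
\[
\cS^\circ=\cS\setminus\big(\Sing\cS\cup\pi^{-1}(D)\big)
\]
has at least $d$ components. The smooth locus of $\cS$ is connected, and $\cS\cap\pi^{-1}(D)$ is the union of a set of dimension at most $1$ and of twistor lines contained in $\cS$. There must therefore be infinitely many such lines, and $\cS$ is a scroll.

Since $d\geq3$, all but finitely many lines of $\cS$ belong to one irreducible curve in $\Gr$, and a general point of $\cS$ lies on exactly one of them. This curve has infinitely many points fixed by $j$, so it is $j$-invariant. On its normalisation, the complement of the fixed locus of the antiholomorphic involution $j$ has at most two components. Up to semialgebraic subsets of real codimension at least $2$, the set $\cS^\circ$ is a $\CP^1$-bundle over this complement. So $\cS^\circ$ has at most two components, which contradicts $d\geq3$.
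\end{proof}

Propositions \ref{germ} and \ref{fold} together prove Theorem \ref{thmD}. Orientation preserving conformal maps of $\SF^4$ lift to the projective transformations which commute with $j$, and so we obtain the following consequence.

\begin{cor}\label{sym}
Let $\cS$ be as in Theorem \ref{thmD}. The group of orientation preserving conformal symmetries of $\Disc(\cS)$ is the conformal stabiliser of the unordered pair $\{\cS,j\cS\}$.
\end{cor}

\begin{example}
Armstrong \cite{Arm} found a group of $72$ conformal symmetries of the discriminant locus of the Fermat cubic $\sum X_i^3=0$, far more than the symmetries of the cubic listed there. Corollary \ref{sym} accounts for all of them.

The projective automorphisms of this cubic are the monomial matrices whose non-zero entries are cube roots of unity. Being unitary, such a matrix is conformal exactly when it preserves $dX_0\wedge dX_1+dX_2\wedge dX_3$ up to a scalar. This leaves $9$ diagonal classes and the $4$ permutations of the Klein group, so $36$ elements in all. Moreover $j\cS=\{X_0^3-X_1^3+X_2^3-X_3^3=0\}$ is exchanged with $\cS$ by the conformal map $\mathrm{diag}(i,-i,i,-i)$. The group in Corollary \ref{sym} thus has order exactly $72$.
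\end{example}

Our results do not give the complete list of generic topological types in any degree $d\geq3$. The upper bound for $\kappa$ in Theorem \ref{thmC} has order $d^6$, whereas the values computed here and the average have order $d^3$, and we do not know the true order of the maximum. We also do not know whether the lower bound is attained for odd $d\geq5$, or whether $\mu$ is an isomorphism whenever $R$ is connected.

\end{document}
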